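# Entanglement Spectroscopy in Polynomial Time using Quantum Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum Monte Carlo scheme for the low-lying entanglement spectrum that needs neither moment inversion nor analytic continuation. It diagonalizes a small matrix of overlaps between configurations sampled on the replica geometry. We analyze it for the repulsive Bose-Hubbard model with non-negative hopping on an arbitrary graph. For every fixed $k$ and every subsystem, we prove that it returns the $k$ largest eigenvalues of the reduced density matrix to within $\varepsilon\lambda_1$, in time polynomial in the system size, the inverse temperature and $1/\varepsilon$. The largest eigenvalue $\lambda_1$ may be exponentially small, and nothing is assumed about gaps, level densities or autocorrelation times. The proof rests on a new bound on the number of low-lying entanglement levels in terms of the number of particle number sectors they occupy.

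## I. Introduction

The entanglement spectrum is a standard diagnostic of topological order, broken symmetry and criticality [1]. For a system divided into parts $A$ and $B$, write the reduced density matrix as
$$
\rho_A=\sum_j\lambda_j\,|\psi_j^A\rangle\langle\psi_j^A|,\qquad \lambda_j=e^{-\xi_j},\qquad \xi_1\le\xi_2\le\cdots . \tag{1}
$$
Above one dimension $\xi_1$ typically grows with the boundary of $A$, so that every $\lambda_j$ is exponentially small. A useful calculation must be accurate on the scale of $\lambda_1$.

Chung, Bonnes, Chen and Läuchli [2] obtained a few levels from quantum Monte Carlo (QMC) by measuring the moments $R_n=\mathrm{Tr}\rho_A^n$ for $n\le4$ in each particle number sector and solving a truncated characteristic polynomial [3]. They pointed out that this inversion is ill-conditioned. Later methods, reviewed in Ref. [4], follow two other routes. Analytic continuation in the replica direction [5,6] reaches large subsystems but gives spectral functions in place of individual levels. Sampling $\rho_A$ in a fixed basis [7–9] resolves levels, but a complete basis is exponentially large in $|A|$. Rigorous polynomial-time algorithms are known for ground states of gapped chains [10] and for partition functions of quantum ferromagnets [11]. We know of no such guarantee for excited entanglement levels of an interacting model in higher dimensions at general coupling.

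Our idea is to use the replica index only as a filter that concentrates weight on the low levels. We then resolve those levels by diagonalizing a random overlap matrix, which is a stable operation. The difficulty is that exponentially many higher levels might hide the low ones. We show that for lattice bosons they cannot.

The outcome for the Bose-Hubbard model is a polynomial-time algorithm for any fixed number of levels, in any dimension and any phase (Theorem 1). It follows from a bound on the density of entanglement levels (Theorem 2). All results are analytical.

## II. Method

### A. QMC Implementation

Let $\rho_A=\mathrm{Tr}_Be^{-\beta H}/Z$. For occupation configurations $s,s'$ of $A$ define
$$
Z_n(s,s')=\langle s|(\mathrm{Tr}_Be^{-\beta H})^n|s'\rangle .
$$
This is the partition function of the $n$-sheeted geometry, cut open along one seam with the world lines pinned there. We call the eigenvalues of $\sigma=\rho_A^n/R_n$,
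$$
w_j=\lambda_j^n/R_n ,
$$
the *weights* of the levels. The scheme has three steps.

1. Draw $m$ independent configurations $s_1,\dots,s_m$ with probability $p(s)=\langle s|\sigma|s\rangle$. These are the seam configurations of an ordinary replica simulation.
2. Estimate the partition function ratios
$$
G_{ab}=\frac{Z_n(s_a,s_b)}{\sqrt{Z_n(s_a,s_a)\,Z_n(s_b,s_b)}} . \tag{2}
$$
3. Diagonalize the estimate of $G/m$. Its eigenvalues $\hat w_j$ give the levels as $-n^{-1}\ln(\hat w_jR_n)$.

The matrix $G$ is block diagonal in the particle number of $A$, so the levels come with sector labels.

### B. Reconstructing the Entanglement Spectrum

Equation (2) is the Gram matrix of the unit vectors $|\phi_s\rangle=\sigma^{1/2}|s\rangle/\sqrt{p(s)}$. These are White's minimally entangled typical thermal states [12] for the entanglement Hamiltonian. Estimating spectra from sampled Gram matrices goes back to Refs. [13,14], and we need the following version. We take the Hilbert space to be finite-dimensional, although its dimension does not enter.

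**Proposition 1.** *Let $0<q,\eta,\delta<1$ and $m\ge 3q^{-1}\eta^{-2}\ln[16/(q\delta)]$. Suppose the estimate of $G$ is symmetric, with error at most $\eta q$ in each entry. Order the $\hat w_j$ decreasingly and pad them with zeros. With probability at least $1-\delta$,*
$$
|\hat w_j-w_j|\le\eta\,(w_j+2q)\quad\text{for all }j,
$$
*both for the whole spectrum and within every sector.*

*Proof.* The nonzero eigenvalues of $G/m$ are those of $\hat\sigma=m^{-1}\sum_a|\phi_{s_a}\rangle\langle\phi_{s_a}|$, whose mean is $\sigma$.

We use the matrix Bernstein inequality [15, Theorem 7.7.1]. Let $\Xi_a$ be independent centered Hermitian matrices with $\|\Xi_a\|\le\ell$ and $\sum_a\mathbb E\,\Xi_a^2\preceq\mathcal V$, and put $v=\|\mathcal V\|$. For $t\ge\sqrt v+\ell/3$, the largest eigenvalue of $\sum_a\Xi_a$ exceeds $t$ with probability at most $4(\mathrm{Tr}\mathcal V/v)\exp[-t^2/(2v+2\ell t/3)]$.

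Put $\chi_a=(\sigma+q)^{-1/2}\phi_{s_a}$, $\bar\sigma=\sigma(\sigma+q)^{-1}$ and $\Xi_a=\pm(|\chi_a\rangle\langle\chi_a|-\bar\sigma)$. Then $\|\Xi_a\|\le1/q$, $\mathbb E\,\Xi_a^2\preceq\bar\sigma/q$ and $\mathrm{Tr}\bar\sigma\le1/q$. To obtain $\mathcal V$, raise the top eigenvalue of $\bar\sigma$ to $1$ and multiply by $m/q$. This gives $v=m/q$ and $\mathrm{Tr}\mathcal V/v\le2/q$.

The choice $t=m\eta$ is admissible because $mq\eta^2>8$. Outside an event of probability $(16/q)e^{-3mq\eta^2/8}\le\delta$, we get
$$
-\eta(\sigma+q)\preceq\hat\sigma-\sigma\preceq\eta(\sigma+q).
$$
These inequalities restrict to each sector, and Weyl's monotonicity principle transfers them to the eigenvalues. The errors in the entries change $G/m$ by at most $\eta q$ in norm. ∎

Level spacings play no role in Proposition 1. Moment inversion behaves very differently, as a variant of the Chebyshev construction in Ref. [16] shows.

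**Proposition 2.** *For every integer $\ell\ge2$ there are two spectra, with all nonzero eigenvalues at least $1/(4\ell)$, whose ratios $\lambda_2/\lambda_1$ differ by at least $1/(4\ell^2)$ and whose moments of every order agree to relative precision $2\ell\,5^{-\ell}$.*

*Proof.* Let $y^\pm_1,\dots,y^\pm_\ell\in[-1,1]$ be the solutions of $T_\ell(y)=\pm1$, with multiplicity, where $T_\ell$ is the Chebyshev polynomial. Their power sums agree below order $\ell$, and $\sum_ay^\pm_a=0$.

Take $\lambda_1=(1+3\ell/8)^{-1}$, with remaining eigenvalues $\lambda_1(3+y_a^\pm)/8$. The two values of $\lambda_2/\lambda_1$ differ by $[1-\cos(\pi/\ell)]/8\ge1/(4\ell^2)$.

The polynomial $[(3+y)/8]^n$ has non-negative coefficients and equals $1$ at $y=5$. Its coefficients of order at least $\ell$ therefore sum to at most $5^{-\ell}$. Hence $|R_n^+-R_n^-|\le2\ell\,5^{-\ell}\lambda_1^n$. ∎

A general procedure that sees only moments thus needs relative precision $\exp[-\Omega(\varepsilon^{-1/2})]$ to find $\lambda_2/\lambda_1$ within $\varepsilon$, however many replicas it uses. On the same spectra Proposition 1 needs only polynomial precision.

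## III. Results for the Bose-Hubbard Model

We now consider $L$ sites with
$$
H=-\sum_{i\ne j}t_{ij}\,b_i^\dagger b_j+\frac U2\sum_i\nu_i(\nu_i-1)-\sum_i\mu_i\nu_i , \tag{3}
$$
where $\nu_i=b_i^\dagger b_i$, $t_{ij}=t_{ji}\ge0$ and $0<U\le\infty$. The $\mu_i$ and the nonempty subset $A$ are arbitrary, and there is no occupation cutoff. The case $U=\infty$ describes hard-core bosons, or the spin-1/2 XY model in a field along $z$.

Let $\Lambda\ge10$ be an integer that bounds $L$, all $\beta t_{ij}$ and $\beta|\mu_i|$, and the bit lengths of the parameters. For finite $U$, let it also bound $\beta U$ and $1/(\beta U)$. Sectors are labeled by the number $N$ of particles in $A$. We write $\lambda(N)=e^{-\xi(N)}$ for the largest eigenvalue in sector $N$. "Below" always means strictly below.

**Theorem 1.** *Let $r\ge1$ be an upper bound on the number of sectors that contain a level below $\xi_k$. The choice $r=k$ is always valid. A randomized classical algorithm returns, with probability at least $1-\delta$, numbers $\hat\lambda_j$ with*
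$$
|\hat\lambda_j-\lambda_j|\le\varepsilon\lambda_1\qquad(j=1,\dots,k),
$$
*in time $\Lambda^{O(r)}\,\mathrm{poly}(k,1/\varepsilon,\ln(1/\delta))$.*

**Theorem 2.** *Let $W>0$, and suppose that at most $r$ sectors contain a level below $\xi_1+W$. For every integer $n\ge16r\ln\Lambda/W$,*
$$
\sum_je^{-n(\xi_j-\xi_1)}\le5\Lambda^{16(r-1)} .
$$

Section III A implements the scheme in polynomial time for a given $n$. Section III B proves Theorem 2, and Sec. III C deduces Theorem 1. In the proofs we absorb $\beta$ into $H$.

### A. World Lines as Perfect Matchings

We follow the strategy of Bravyi and Gosset [11] and map a discretized path integral to perfect matchings. The usual norm bound on the Trotter error is too weak, because $\lambda_1$ can be exponentially small. We control the error entry by entry instead.

For a matrix $u$, let $\Gamma(u)$ act as $u$ on every particle. Then $\Gamma(u)\Gamma(u')=\Gamma(uu')$ and
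$$
\langle\nu'|\Gamma(u)|\nu\rangle=\frac{\mathrm{per}\,u[\nu',\nu]}{\sqrt{\nu'!\,\nu!}} . \tag{4}
$$
Here $\nu!=\prod_i\nu_i!$, and $u[\nu',\nu]$ contains $\nu_i'$ copies of row $i$ and $\nu_j$ copies of column $j$. Let $e_{ij}$ denote the matrix units.

Fix an even $M>\Lambda$. Put $K=\lfloor M/U\rfloor$, or $K=1$ if $U=\infty$, and define
$$
F=\prod_if(\nu_i),\qquad f(\nu)=\prod_{l=0}^{\nu-1}\Big(1-\frac lK\Big)=\binom K\nu\frac{\nu!}{K^\nu}.
$$
One Trotter step is
$$
S=\Big[\prod_{i\ne j}\Gamma(1+t_{ij}e_{ij}/M)\Big]\,\Gamma\big(\mathrm{diag}(1+\mu_i/M)\big)\,F .
$$
For $U=\infty$ we also place the projector $F$ on both sides of each hopping factor. In either case the hopping factor equals $\exp(t_{ij}b_i^\dagger b_j/M)$ on the physical space.

We approximate $X=e^{-H}$ by $\tilde X=(S^{M/2})^{\mathsf T}S^{M/2}$. This operator is positive semidefinite, conserves particle number and has non-negative entries. It has the form $F\Gamma(u_1)F\Gamma(u_2)\cdots F$ with entrywise non-negative $u_l$.

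**Lemma 1.** *Let $N_c=12\Lambda^5$.*

*(a) For total particle number $N\ge N_c$, the entries of the corresponding block of $X$, or of $\tilde X$, sum to at most $e^{-\Lambda^3N}$.*

*(b) For $0<\gamma<1$ and all even $M\ge\mathrm{poly}(\Lambda/\gamma)$, we have $|\tilde X-X|\le\gamma X+D$ entrywise, where $D$ has non-negative entries summing to at most $\gamma$.*

*Proof.* (a) For $U=\infty$ the block is empty. Otherwise its dimension is at most $L^N$, and the norms of the hopping and chemical potential terms sum to at most $\Lambda^3N$. We also have
$$
\sum_i\nu_i(\nu_i-1)\ge\frac{N^2}{2L},\qquad f(\nu)\le e^{-\nu(\nu-1)/(2K)},\qquad \frac MK\ge U\ge\frac1\Lambda .
$$
Both blocks therefore have norm at most $\exp[\Lambda^3N-N^2/(4\Lambda^2)]\le e^{-2\Lambda^3N}$. The sum of the entries is at most the dimension times the norm.

(b) Put the blocks with $N>N_*=N_c+\lceil\ln(8/\gamma)\rceil$ into $D$. By (a) they contribute at most $\gamma/2$.

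On the remaining space write $a-H=\sum_eQ_e$. The $Q_e$ are the terms $t_{ij}b_i^\dagger b_j$ and one diagonal term $Q_0$, and $a=\mathrm{poly}(\Lambda,N_*)$ is chosen so that $Q_0\ge0$. For finite $U$ and large $M$,
$$
\ln f(\nu)=-\frac{\nu(\nu-1)}{2K}+O\Big(\frac{\nu^3}{K^2}\Big),\qquad \frac1K=\frac UM+O\Big(\frac{U^2}{M^2}\Big).
$$
For finite or infinite $U$, it follows that up to an entrywise factor $\exp[\pm\mathrm{poly}(\Lambda,N_*)/M]$, the matrix $e^a\tilde X$ is a product of $M$ steps, each containing every $e^{Q_e/M}$ once.

Expand this product in words in the $Q_e$. All words have non-negative entries. A word of length $\ell$ receives $M^{-\ell}$ from each strictly increasing assignment of its letters to steps, and at most $M^{-\ell}$ from each weakly increasing one. Its coefficient thus lies between $\binom M\ell M^{-\ell}$ and $\binom{M+\ell-1}\ell M^{-\ell}$. For $\ell^2\le M$ this is $[1+O(\ell^2/M)]/\ell!$, while its coefficient in $e^aX$ is $1/\ell!$.

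Let $\alpha=\sum_e\|Q_e\|$. Words longer than $\ell_0$ contribute at most $\sum_{\ell>\ell_0}\alpha^\ell/\ell!\le e^{2\alpha}2^{-\ell_0}$ in norm to either expansion. The dimension is at most $(L+1)^{N_*}$, so for some $\ell_0=\mathrm{poly}(\Lambda,N_*)$ these words add at most $\gamma/2$ to $D$. Taking $M$ polynomially large makes the relative error of all other words at most $\gamma$. ∎

Put $Y=\mathrm{Tr}_BX$ and $\tilde Y=\mathrm{Tr}_B\tilde X$. The vacuum has energy zero, so $\|Y\|\ge1$. Lemma 1(b) then gives, for the operator norm and for every integer Schatten norm,
$$
\|\tilde Y-Y\|\le2\gamma\|Y\|,\qquad\big|\|\tilde Y\|_n-\|Y\|_n\big|\le2\gamma\|Y\|_n . \tag{5}
$$
For the second bound, use the entrywise inequalities $\tilde Y\le(1+\gamma)Y+\mathrm{Tr}_BD$ and $(1-\gamma)Y\le\tilde Y+\mathrm{Tr}_BD$. The trace of an $n$th power is monotone in non-negative entries and is bounded by the $n$th power of the Schatten norm, and $\|\mathrm{Tr}_BD\|_n\le\gamma$.

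We next build a bipartite graph $\mathcal G_n$.

- For each factor $F$ in $\tilde X$, make a layer with $K$ *slots* per site. A slot is an in-vertex and an out-vertex joined by an edge of weight $1$.
- For each factor $\Gamma(u)$, join every out-vertex of site $j$ in the preceding layer to every in-vertex of site $i$ in the following layer, with weight $u_{ij}/K$.
- Take $n$ such sheets and glue them site by site, using the same rule with $u=1$. On $B$, join the last layer of each sheet to its own first layer. On $A$, join it to the first layer of the next sheet, cyclically.

The edges on $A$ from sheet $n$ to sheet $1$ form the *seam*. To pin the seam to $(s,s')$, delete these edges and add $s_i$ and $s_i'$ new vertices at the two open ends of each site $i\in A$. Join each new vertex with weight $1/K$ to all $K$ slots at its end.

**Lemma 2.** *The perfect matchings of $\mathcal G_n$ have total weight $\mathrm{Tr}\tilde Y^n$, and those with seam occupation $s$ have weight $\langle s|\tilde Y^n|s\rangle$. The pinned graph has total weight $h(s)h(s')\langle s|\tilde Y^n|s'\rangle$, where $h(s)=\prod_i\sqrt{s_i!/K^{s_i}}$.*

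*Proof.* Call a slot occupied if its own edge is unused, and fix the set of occupied slots. By Eq. (4), the matchings between two consecutive layers have total weight $h(\nu')h(\nu)\langle\nu'|\Gamma(u)|\nu\rangle$. The gluing edges obey the same formula site by site.

A site with occupation $\nu$ in a given layer thus receives $\nu!/K^\nu$ from its two sides. There are $\binom K\nu$ choices of occupied slots, and the product is $f(\nu)$. A pinned end supplies $h(s)^2$ where $h(s)$ is needed, which leaves the stated factor. ∎

Jerrum, Sinclair and Vigoda [17] showed that the permanent of any non-negative matrix can be approximated to relative error $\theta$ in randomized time polynomial in the input size and $1/\theta$. By self-reducibility [18], weighted perfect matchings of a bipartite graph can be sampled within total variation distance $\theta$ in such time as well.

**Proposition 3.** *For the model (3), time $\mathrm{poly}(\Lambda,n,1/\theta,\ln(1/\delta))$ suffices to find $R_n$ to relative error $\theta$ and all weights $w_j$ to additive error $\theta$, with probability at least $1-\delta$. The bound on the weights also holds within every sector.*

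*Proof.* By Eq. (5), replacing $Y$ by $\tilde Y$ changes each weight by at most $4n\gamma$. It changes $R_n=(\|Y\|_n/\|Y\|_1)^n$ by a relative amount $O(n\gamma)$. Take $\gamma$ to be a small multiple of $\theta/n$.

Apply Proposition 1 to $\tilde Y$ with $q=1/2$ and $\eta=\theta/4$. Lemma 2 and Refs. [17,18] supply the samples, the traces and the ratios (2). Since $G_{ab}\le1$, relative accuracy in these ratios implies the required additive accuracy. One run can be made to succeed with probability $3/4$. Taking the median of each output over $O(\ln(1/\delta))$ runs completes the proof. ∎

### B. Counting the Low-Lying Levels

Proposition 3 resolves a level only if its weight is not too small for some $n$. Two structural facts will guarantee this. The first concerns the lower envelope of the spectrum.

**Lemma 3.** *The sector minimum $\xi(N)$ is a convex function of $N$.*

*Proof.* Delete the seam of $\mathcal G_n$ and attach $K$ new vertices at each open end of each site of $A$, as for pinning. Sum over the matchings that cover all old vertices, with a factor $z$ for each uncovered new vertex. By Lemma 2 the result is
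$$
P(z)=\sum_Np_N\,z^{2(K|A|-N)},\qquad p_N=\langle v|\tilde Y_N^n|v\rangle .
$$
Here $\tilde Y_N$ is the block of sector $N$, and $v(s)=h(s)\prod_i\binom K{s_i}$.

The Heilmann-Lieb theorem [19] concerns the sum over all matchings of a graph with non-negative edge weights, with a factor $z_x$ for each uncovered vertex $x$. It states that this sum is nonzero whenever all $\mathrm{Re}\,z_x>0$. Let $z_x\to0$ on the old vertices. Since $p_0>0$, Hurwitz's theorem shows that $P$ has no zero with $\mathrm{Re}\,z>0$.

As $P$ is even, its zeros are imaginary, so it is a real-rooted polynomial in $z^2$. Newton's inequalities give $p_N^2\ge p_{N-1}p_{N+1}$.

The vector $v$ is independent of $n$ and positive on the support of $\tilde Y$, and $\tilde Y_N$ has a non-negative top eigenvector. Hence $p_N^{1/n}\to\|\tilde Y_N\|$. Letting $n\to\infty$ and then $M\to\infty$ gives $\lambda(N)^2\ge\lambda(N-1)\lambda(N+1)$. Finally, $\lambda(N)>0$ for every allowed $N$, because $e^{-H}$ has a positive diagonal. ∎

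The second fact compares $n$ replicas with $2n$ replicas. It says that a sector can be highly mixed only if sectors on both sides of it carry weight. The proof uses the cycle expansion of a doubled permanent, a tool familiar from the theory of graph covers [20].

**Lemma 4.** *Let $T=\rho_A^n$ for an integer $n\ge1$, with blocks $T_N$. Then*
$$
(\mathrm{Tr}\,T_N)^2\le\sum_{d=0}^N\frac{(4LN)^{2d}}{(2d)!}\,\|T_{N+d}\|_2\,\|T_{N-d}\|_2 . \tag{6}
$$

*Proof.* The inequality is homogeneous and involves finitely many finite blocks. By Eq. (5) it suffices to prove it for $T=\tilde Y^n$.

Let $g$ be a symmetric non-negative $2\times2$ matrix, and take two copies of $\mathcal G_n$. For each seam edge of weight $\omega$, join copy $b$ of its out-vertex to copy $a$ of its in-vertex with weight $\omega g_{ab}$. All other edges stay within their copy. By the calculation of Lemma 2, the perfect matchings with $2N$ seam edges have total weight
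$$
\Phi(g)=\mathrm{Tr}_{2N}\big[(T\otimes T)\,\Gamma(g)\big].
$$
Here $g$ acts on the copy index of each particle, and the trace runs over states with $2N$ particles in the two copies of $A$ together. Choose
$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g_*=\begin{pmatrix}2&1\\1&0\end{pmatrix}=(1+2e_{12})J .
$$

We first show that $\Phi(1)\le\Phi(g_*)$. A perfect matching of the doubled graph projects to a multiset of edges of $\mathcal G_n$ that covers each vertex twice. This multiset is a disjoint union of doubled edges and cycles of even length, and it fixes the number of seam edges.

Put $g_e=g$ on seam edges and $g_e=1$ elsewhere. The lifts of a given projection have total weight equal to the product of its edge weights times one factor for each component.

- A doubled edge contributes $\mathrm{per}\,g_e$. This equals $1$ for both $g=1$ and $g=g_*$.
- A cycle contributes $\mathrm{Tr}\prod_e(g_eJ)$, because the two edges at a vertex use opposite copies of it. For $g=1$ this equals $2$.

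For $g=g_*$, the factor $g_eJ$ is $1+2e_{12}$ on the seam and $J$ elsewhere, and every term in the expansion of the trace is non-negative. If the cycle has an even number of non-seam edges, keeping $1$ from each seam factor already gives $2$. If that number is odd, the cycle contains a seam edge. Keeping $2e_{12}$ there and $1$ in the other seam factors gives $\mathrm{Tr}(2e_{12}J)=2$. Each cycle thus contributes at least $2$, and $\Phi(1)\le\Phi(g_*)$.

Clearly $\Phi(1)\ge(\mathrm{Tr}\,T_N)^2$. On the other side, $\Gamma(g_*)$ is $\exp(2\sum_{i\in A}b_i^\dagger\otimes b_i)$ times the swap of the two copies. A term of order $l$ in the exponential connects sectors whose particle numbers differ by $l$ and sum to $2N$, so $l=2d$. Therefore
$$
\Phi(g_*)=\sum_{d=0}^N\frac{2^{2d}}{(2d)!}\sum_{i_1,\dots,i_{2d}\in A}\mathrm{Tr}\big(T_{N+d}\,O^\dagger\,T_{N-d}\,O\big),\qquad O=b_{i_1}\cdots b_{i_{2d}} .
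$$
On sector $N+d$ we have $\|O\|^2\le(2N)^{2d}$. By the Cauchy-Schwarz inequality each trace is at most $(2N)^{2d}\|T_{N+d}\|_2\|T_{N-d}\|_2$. There are at most $L^{2d}$ such traces, which proves Eq. (6). ∎

*Proof of Theorem 2.* Let sector $N_0$ contain $\lambda_1$, and put
$$
x=x(N)=|N-N_0|,\qquad\kappa=16\ln\Lambda,\qquad c=\ln(48\Lambda^6),\qquad C=e^{\kappa(r-1)} .
$$
Then $4LN\le e^c$ for $N\le N_c$, and $\kappa\ge2c+1$ because $\Lambda\ge10$.

We first bound the sector maxima:
$$
[\lambda(N)/\lambda_1]^n\le Ce^{-\kappa x}. \tag{7}
$$
This is trivial for $x\le r-1$. For $x\ge r$, consider the $r+1$ consecutive sectors that start at $N_0$ and run toward $N$. One of them has its minimum at or above $\xi_1+W$. Lemma 3 then gives $\xi(N)-\xi_1\ge Wx/r$, and Eq. (7) follows from $nW/r\ge\kappa$.

Let $\tau_p(N)$ be the trace of $(\rho_A/\lambda_1)^{pn}$ over sector $N$, and fix $C'>C$. We claim that for all $N$ and all $p=1,2,4,\dots$,
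$$
\tau_p(N)\le2\,C'^{\,p}\,e^{-(p\kappa-2c)x}. \tag{8}
$$

For $N\ge N_c$, Lemma 1(a) and $\|Y\|\ge1$ bound the trace of $\rho_A/\lambda_1$ over sector $N$ by $2e^{-\Lambda^3N}\le e^{-\kappa N}$. Thus $N_0<N_c$, so $x\le N$ in these sectors, and Eq. (8) holds there for every $p$.

The remaining sectors are finite in number and in dimension. By Eq. (7) and $C'>C$, the claim holds in all of them once $p$ is large enough.

We now descend from $2p$ to $p$. Let $N<N_c$ and $y=\max(x,d)$, so that $x(N+d)+x(N-d)=2y$. Lemma 4, applied with $pn$ replicas, gives
$$
\tau_p(N)^2\le\sum_{d}\frac{e^{2cd}}{(2d)!}\;2\,C'^{\,2p}e^{-(2p\kappa-2c)y}\le2\cosh(1)\,C'^{\,2p}e^{-(2p\kappa-4c)x}.
$$
The last step uses $d\le y$, $x\le y$ and $p\kappa\ge2c$. Since $\cosh1<2$, this proves Eq. (8).

Set $p=1$, let $C'\downarrow C$, and sum over $N$ using $\kappa-2c\ge1$. The total is at most $2C(e+1)/(e-1)<5C$. ∎

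Taking $n=\lceil16r\ln\Lambda/W\rceil$ shows that for every $\alpha>0$,
$$
\#\{j:\xi_j\le\xi_1+\alpha W\}\le e^{\alpha W}\Lambda^{16r(1+\alpha)} . \tag{9}
$$
This resembles the polynomial bound on the number of near-minimum cuts of a graph [21]. For $\alpha\ge1$ the exponent has the right order. Indeed, take decoupled hard-core sites with $\beta\mu_i=-1$, let $A$ be the whole lattice and put $W=r$. The same window then contains at least $\binom L{\lfloor\alpha r\rfloor}$ levels.

### C. Entanglement Reconstruction

Under the hypothesis of Theorem 2, and with $n=\lceil16r\ln\Lambda/W\rceil$, every level with $\xi_j\le\xi_1+W$ has weight
$$
w_j\ge\frac{e^{-nW}}{5\Lambda^{16(r-1)}}\ge e^{-W}\Lambda^{-32r}. \tag{10}
$$
Proposition 3 therefore finds all these levels to within $\varepsilon$, with their sector labels, in time $\mathrm{poly}(\Lambda^r,e^W,1/W,1/\varepsilon)$. Entire bands are accessible as long as they occupy a bounded number of sectors. To prove Theorem 1 we must also treat windows that are unknown, very narrow or very wide.

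*Proof of Theorem 1.* It suffices to reach error $O(\varepsilon)\lambda_1$ for $\varepsilon\le1/8$. We divide the failure probability $\delta$ among the calls to Proposition 3.

The estimates in Lemma 1(a) give $Z\le e^{\mathrm{poly}(\Lambda)}$, so $\lambda_1\ge1/Z\ge e^{-\mathrm{poly}(\Lambda)}$. Since $\lambda_1^n\le R_n\le\lambda_1^{n-1}$, an estimate of $R_n^{1/n}$ with $n=\mathrm{poly}(\Lambda)/\varepsilon$ provides $\hat\lambda_1$ to relative error $O(\varepsilon)$.

For the other levels put
$$
n_*=\lceil16r\ln\Lambda/\varepsilon\rceil,\qquad q=\varepsilon\Lambda^{-32r}.
$$
Run Proposition 3 with $\theta=\varepsilon q$ for each $n\le n_*$. Call level $j$ *visible* if $\hat w_j\ge q/2$ for some such $n$. In that case output $(\hat w_j\hat R_n)^{1/n}$, which has relative error $O(\varepsilon)$.

Now let $j\le k$ be invisible, and put $W=\xi_j-\xi_1$. At most $r$ sectors contain a level below $\xi_1+W$. If $\varepsilon\le W\le\ln(1/\varepsilon)$, Eq. (10) would give $w_j\ge q$ for some $n\le n_*$, and $j$ would be visible. So either $W>\ln(1/\varepsilon)$ or $W<\varepsilon$. The top weight at $n=n_*$ tells us which.

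- If $W>\ln(1/\varepsilon)$, Theorem 2 applies with window $\varepsilon$ and gives $w_1\ge2\Lambda^{-16r}$. Hence $\hat w_1\ge\Lambda^{-16r}$.
- If $W<\varepsilon$, then $\hat w_1<\Lambda^{-16r}$. Otherwise $w_j\ge w_1e^{-n_*\varepsilon}\ge\frac12e^{-\varepsilon}\Lambda^{-32r}\ge q$, and $j$ would be visible.

Output $0$ in the first case and $\hat\lambda_1$ in the second. The error is $O(\varepsilon)\lambda_1$ in both. The running time is polynomial in $\Lambda$, $n_*$, $1/\theta$, $k$ and $\ln(1/\delta)$, as claimed. ∎

The theorem extends to a unique ground state with energy gap $\Delta$. Let $\Lambda_0$ be the value of $\Lambda$ at $\beta=1$. By Lemma 1(a) the ground state has fewer than $12\Lambda_0^5$ particles, so its $\lambda_1$ is at least $e^{-\mathrm{poly}(\Lambda_0)}$. Its trace distance from the Gibbs state at $\beta\ge1$ is at most $e^{\mathrm{poly}(\Lambda_0)-(\beta-1)\Delta}$. It therefore suffices to take $\beta=1+[\mathrm{poly}(\Lambda_0)+\ln(1/\varepsilon)]/\Delta$. For fixed $k$ the cost stays polynomial even if $\Delta$ closes as a power of the system size.

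## IV. Summary and Discussion

We have replaced the moment inversion of Ref. [2] by the diagonalization of a sampled overlap matrix, whose error does not depend on level spacings or on the dimension of the subsystem. For the Bose-Hubbard model every step has a proven polynomial cost. Any fixed number of entanglement levels can thus be computed on any graph, for any bipartition, to an accuracy set by $\lambda_1$. Taking $A$ to be the whole lattice gives the same guarantee for the Boltzmann ratios $e^{-\beta(E_j-E_1)}$ of the lowest energy levels.

The results have three limitations. First, the polynomials obtained through Ref. [17] are large, and we have not tested a practical implementation with worm updates. Second, the exponent in Theorem 1 grows with the number $r$ of low-lying sectors, which can be large in a superfluid. Proposition 3 remains polynomial for every level of inverse-polynomial weight, but we do not know whether the worst-case cost can be made polynomial in $k$. Third, Theorems 1 and 2 concern the grand-canonical ensemble with on-site repulsion. With the nearest-neighbor repulsion studied in Ref. [2], Proposition 1 still holds, but we have proved neither efficient sampling nor the level count (9).
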